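# A short proof that Douglas–Radó disks in ℝ³ have no boundary branch points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao recently proved that every Douglas–Radó minimizer spanning a $C^{1,\alpha}$ Jordan curve in $\mathbb R^3$ is an immersion up to the boundary. We give a short proof that uses only the Dirichlet integral. At a branch point we identify two sheets conformally, so that their difference is harmonic. A blow-up makes this difference scalar. Douglas's formula and two integrations by parts then show that regluing the sheets lowers the energy.

## 1. Introduction

Let $\mathbb D$ be the unit disk and let $\Gamma\subset\mathbb R^3$ be an oriented regular Jordan curve. A map $u\in C^0(\overline{\mathbb D},\mathbb R^3)\cap W^{1,2}(\mathbb D,\mathbb R^3)$ is *admissible* if $u|_{\partial\mathbb D}$ is a weakly monotone parametrization of $\Gamma$. A *minimizer* is an admissible map with least Dirichlet integral $D(u)=\int|\nabla u|^2$.

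**Theorem** (Gao [Ga]). *If $\Gamma$ is of class $C^{1,\alpha}$ with $0<\alpha<1$, then every minimizer is a $C^{1,\alpha}$ conformal immersion of $\overline{\mathbb D}$.*

### Previous work

Osserman [O], Gulliver [Gu] and Alt [A] excluded interior branch points. Gulliver and Lesley [GL] excluded boundary branch points when $\Gamma$ is real analytic; see White [W] for higher codimension. The question for smooth curves, raised by Nitsche [N], remained open until [Ga]. Guo [Guo] has since given a different argument for $C^\infty$ curves under an additional straight-boundary hypothesis, and has announced a sequel removing that hypothesis. To our knowledge, [Ga] is the only previous proof of the full theorem.

Gao writes two sheets as minimal graphs and compares their areas. This requires a pointwise quadratic majorant for the sum of two area integrands, an elliptic equation with measurable coefficients, and isothermal coordinates whose distortion is controlled by Mori's theorem. It also requires energy asymptotics on a degenerating family of branched double covers.

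### What is new

The theorem is Gao's. Our contribution is a proof that needs none of the ingredients just listed.

1. We match the two sheets by a conformal map, rather than by vertical projection. Their difference is then harmonic, and the change in energy is given exactly by the parallelogram law.
2. The difference is now vector valued. One weighted maximum both locates the cut and yields a blow-up in which only the normal component survives.
3. The competitor is a single Poisson integral, and the regluing is an explicit piecewise affine map.

Several ideas are borrowed. Cutting and regluing two sheets is due to Osserman [O]. From [Ga] we take the plan of keeping the mean of the sheets and twisting their difference, the use of superlinear decay on a sector of opening close to $\pi$, the use of Douglas's formula at an extremum of a primitive, and the treatment of coincident sheets. Dirichlet energy comparison, with conformality controlling the tangential difference of the sheets by the normal one, also appears in [Guo]. The weighted maximum is the familiar point-selection device from proofs of Bloch's theorem.

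### Notation and classical facts

Let $P_t=\{x+iy:y>t\}$ and $\mathbb H=P_0$, and let $\overline{\mathbb H}$ be the closure of $\mathbb H$ in the Riemann sphere. Since $D$ is conformally invariant, we may use $\mathbb H$ as the parameter domain. A map has *finite energy* if it is continuous, lies in $W^{1,2}_{\rm loc}$, and has finite Dirichlet integral. A continuous map that has finite energy off a smooth arc has finite energy, by absolute continuity on lines. The dot product on $\mathbb C^3$ is bilinear.

We use the following classical results.

**(A) Regularity** ([DHS, Chapter 4], [K], [L]). A minimizer is harmonic and weakly conformal. If $\Gamma$ is $C^{1,\alpha}$, it lies in $C^{1,\alpha}(\overline{\mathbb D})$.

**(B) Interior immersion** ([O], [Gu], [A]). A minimizer is an immersion in the open disk.

**(C) Douglas's formula and Dirichlet's principle** ([D]). If $g$ is continuous on $\overline{\mathbb H}$ and smooth in $\mathbb H$, then
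$$
D(g,\mathbb H)\ \ge\ \frac1{2\pi}\iint_{\mathbb R^2}\frac{|g(s)-g(t)|^2}{(t-s)^2}\,ds\,dt .
$$
Equality holds if $g$ is harmonic, both sides being allowed to be infinite.

**(D) Measurable Riemann mapping theorem** ([AIM, Chapters 3 and 5]). Every measurable $\mu$ on $\mathbb H$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a quasiconformal map of $\mathbb H$ onto itself. This map extends to an orientation preserving homeomorphism of $\overline{\mathbb H}$. Quasiconformal maps preserve null sets and finite energy, and two such maps with the same coefficient differ by a conformal map.

## 2. Two sheets with harmonic difference

Let $u$ be a minimizer. By (A) and (B), it suffices to show that $du\ne0$ on the boundary, since conformality then gives rank two. Suppose instead that $u:\overline{\mathbb H}\to\mathbb R^3$ has $du(0)=0$, and translate so that $u(0)=0$.

Write $u=\operatorname{Re}F$, where $F=(F_1,F_2,F_3)$ is holomorphic and $F(0)=0$. Conformality means $F'\cdot F'=0$. Put $\sigma=\alpha/2$. After a similarity of $\mathbb R^3$, there is an odd integer $q\ge3$ such that, as $z\to0$,
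$$
F'(z)=qz^{q-1}\bigl(c+O(|z|^\sigma)\bigr),\qquad F(z)=z^q\bigl(c+O(|z|^\sigma)\bigr),\qquad c=(1,-i,0). \tag{1}
$$
This expansion is classical (compare [K]). We derive it from (A) in the appendix.

Choose $\lambda<1$ so close to $1$ that
$$
\lambda(1+\sigma/q)=1+2\gamma\quad\text{with }\gamma>0,
$$
and put $\varepsilon=(1-\lambda)\pi/(2q)$.

The function $\zeta(z)=z\,(F_1(z)/z^q)^{1/q}$ satisfies $\zeta^q=F_1$. By (1), $\zeta(z)/z\to1$ and $\zeta'(z)\to1$ as $z\to0$. On a small half-disk we therefore have $\operatorname{Re}\zeta'>0$, so $\zeta$ is injective there. Apply Rouché's theorem to $\zeta(z)-\xi$ and $z-\xi$ on the disk $|z-\xi|\le\frac12|\xi|\sin\varepsilon$. It shows that, for small $\rho$, the inverse $Z=\zeta^{-1}$ is defined on the sector
$$
S=\{0<|\xi|<\rho,\ \varepsilon<\arg\xi<\pi-\varepsilon\}
$$
and satisfies $|Z(\xi)-\xi|\le|\xi|/2$.

Fix $T>0$ with $3T^{-\lambda/q}<\rho$. For $w\in P_T$ define, using the principal power,
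$$
s_1(w)=e^{i\pi/(2q)}(w/i)^{-\lambda/q},\qquad s_2(w)=e^{2\pi i/q}s_1(w),\qquad \phi_j=Z\circ s_j .
$$
We have $|s_j|<\rho/3$ and $\varepsilon<\arg s_1<\pi/q-\varepsilon$. Since $q\ge3$, both $s_j$ take values in $S$. Thus $\phi_1,\phi_2:P_T\to\mathbb H$ are conformal embeddings with disjoint images, and $|\phi_j(w)|$ is comparable to $|w|^{-\lambda/q}$. These are the two sheets. The branch point corresponds to $w=\infty$.

Set
$$
f=\tfrac12(F\circ\phi_1-F\circ\phi_2),\qquad d=\operatorname{Re}f,\qquad m=\tfrac12(u\circ\phi_1+u\circ\phi_2).
$$
The maps $m$ and $d$ are harmonic with finite energy, and
$$
u\circ\phi_1=m+d,\qquad u\circ\phi_2=m-d .
$$

**Lemma 1.** *We have $|f(w)|\le C|w|^{-1-2\gamma}$ and $f_1\equiv0$. Moreover, $|f_2'(w)|\le o(1)\,|f_3'(w)|$ as $w\to\infty$ in $P_T$.*

*Proof.* Both $F_1\circ\phi_1$ and $F_1\circ\phi_2$ equal $\omega(w)=i(w/i)^{-\lambda}$, so $f_1\equiv0$. By (1), both $F/F_1$ and $F'/F_1'$ equal $c+O(|z|^\sigma)$. Hence
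$$
F\circ\phi_j=\omega\,\bigl(c+O(|w|^{-\lambda\sigma/q})\bigr),\qquad (F\circ\phi_j)'=\omega'\,\bigl(c+o(1)\bigr).
$$
The first formula gives the bound on $f$. Subtracting the two identities $(F\circ\phi_j)'\cdot(F\circ\phi_j)'=0$ and using the second formula gives $f'\cdot(c+o(1))=0$. As $f_1'=0$, this reads $(-i+o(1))f_2'+o(1)f_3'=0$. ∎

We will replace $d$ by a map that changes sign across a ray. For $b\in P_T$, let $L_b=\{tb:t\ge1\}$.

**Definition.** A *twist* of $d$ is a finite energy map $v:P_T\setminus L_b\to\mathbb R^3$, for some $b\in P_T$, such that:

- $v=d$ on some strip $T<y<T'$, where $T<T'\le\operatorname{Im}b$;
- $v(w)\to0$ as $w\to b$ and as $w\to\infty$;
- $v$ extends continuously to each bank of $L_b$, and its values on the two banks are negatives of each other.

The theorem follows from the next two lemmas, whose conclusions contradict each other.

**Lemma 2.** *Every twist $v$ satisfies $D(v)\ge D(d)$. Moreover, $d\not\equiv0$.*

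**Lemma 3.** *If $d\not\equiv0$, then some twist $v$ satisfies $D(v)<D(d)$.*

## 3. Regluing: proof of Lemma 2

Let $v$ be a twist. The map $s_j$ sends $L_b$ onto the radial segment $(0,s_j(b)]$. Let $\ell_j=\phi_j(L_b)\cup\{0\}$ be the corresponding slit in $\overline{\mathbb H}$. Define $U$ on $\overline{\mathbb H}\setminus(\ell_1\cup\ell_2)$ by
$$
U\circ\phi_1=m+v,\qquad U\circ\phi_2=m-v,\qquad U=u\ \text{ off the two sheets.}
$$
The first two properties of a twist show that $U$ is continuous, has finite energy, and tends to $0$ at $0$. Conformal invariance and the parallelogram law give
$$
D(U)-D(u)=2\bigl(D(v)-D(d)\bigr). \tag{2}
$$

Call the banks of $\ell_1$ and $\ell_2$ that face each other *inner*, and the other two *outer*. Since $s_2$ is a rotation of $s_1$, each bank of $L_b$ gives the inner bank of one slit and the outer bank of the other. The sign change of $v$ therefore implies:

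$(*)$ *For $w\in L_b$, the limits of $U$ at $\phi_1(w)$ and $\phi_2(w)$ agree on the two inner banks, and they agree on the two outer banks.*

We now glue inner bank to inner bank and outer bank to outer bank.

**A piecewise affine model.** Let $\Delta$ be the closed triangle with vertices $-4,4,4i$, and put $N=1+3i$. Divide the right half of $\Delta$ into four triangles, and map them affinely, vertex to vertex, as follows:
$$
\begin{aligned}
(0,4,i)&\mapsto(0,4,1+i), &\qquad (i,4,N)&\mapsto(1+i,4,N),\\
(i,N,2i)&\mapsto(1+i,N,0), & (2i,N,4i)&\mapsto(0,N,4i).
\end{aligned}
$$
All eight triangles are positively oriented, and the four images again tile the right half of $\Delta$. Extend by reflection in the imaginary axis. The result is a piecewise affine homeomorphism
$$
\Theta_0:\ \Delta\setminus[0,2i]\ \longrightarrow\ \Delta\setminus\bigl([0,1+i]\cup[0,-1+i]\bigr)
$$
that is the identity on $\partial\Delta\setminus\{0\}$. Its right and left limits at $ti$ are:

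- the points $t(\pm1+i)$ on the outer banks, for $0\le t\le1$;
- the points $(2-t)(\pm1+i)$ on the inner banks, for $1\le t\le2$.

**Transfer to $\mathbb H$.** Choose a smooth $\kappa:[0,\pi]\to(\varepsilon,\pi-\varepsilon)$ with $\kappa'>0$, $\kappa(\pi/4)=\arg s_1(b)$ and $\kappa(3\pi/4)=\arg s_2(b)$. Put
$$
\Lambda(re^{i\theta})=Z\bigl(2^{-1/2}|s_1(b)|\,r\,e^{i\kappa(\theta)}\bigr),\qquad\Lambda(0)=0 .
$$
This is defined on $\Delta$ because $|s_1(b)|<\rho/3$. It embeds $\Delta$ in $\mathbb H\cup\{0\}$, is a diffeomorphism of bounded dilatation away from $0$, and carries the two model slits onto $\ell_1$ and $\ell_2$.

Let $\Sigma=\Lambda([0,2i])$, and let $\Theta=\Lambda\circ\Theta_0\circ\Lambda^{-1}$, extended by the identity outside $\Lambda(\Delta)$. Then $\Theta$ maps $\mathbb H\setminus\Sigma$ quasiconformally onto $\mathbb H\setminus(\ell_1\cup\ell_2)$.

By $(*)$, the map $\tilde u=U\circ\Theta$ extends continuously across $\Sigma$, with value $0$ at both ends of $\Sigma$. So $\tilde u$ has finite energy in $\mathbb H$. It equals $u$ on $\partial\mathbb H$, and hence is admissible.

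**Comparison.** By (D), there is a quasiconformal self-map $\Psi$ of $\mathbb H$ with the same Beltrami coefficient as $\Theta$. The map $u^*=\tilde u\circ\Psi^{-1}$ is admissible. Off the null set $\Psi(\Sigma)$, it is the composition of $U$ with the conformal bijection $\Theta\circ\Psi^{-1}$. Hence
$$
D(U)=D(u^*)\ge D(u),
$$
and (2) gives $D(v)\ge D(d)$.

Finally, suppose $d\equiv0$. Then $v\equiv0$ is a twist for any $b$, and $U=u$. So $u^*$ is also a minimizer. But $\tilde u(\Lambda(ti))=\tilde u(\Lambda((2-t)i))$ for $0<t<1$, since both equal $u(\Lambda(t(1+i)))$. Thus $u^*$ is not injective in any neighborhood of the interior point $\Psi(\Lambda(i))$. This contradicts (B). ∎

## 4. Lowering the energy: proof of Lemma 3

**Step 1: blow-up.** By Lemma 1, $f$ has the holomorphic primitive
$$
\Phi(w)=-\int_1^\infty wf(tw)\,dt=O(|w|^{-2\gamma}).
$$
Let $H=\operatorname{Re}\Phi$, so that $\partial_xH=d$. As $d\not\equiv0$, the harmonic map $H$ does not vanish identically on any open set.

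For each integer $n>T$, the function $(y-n)^\gamma|H(x+iy)|$ on $\{y\ge n\}$ vanishes on the line $y=n$ and at infinity. It therefore has a positive maximum at some $b_n\in P_n$. Put
$$
r_n=\operatorname{Im}b_n-n,\qquad H_n(w)=\frac{H(b_n+r_nw)}{|H(b_n)|},\qquad d_n=\partial_xH_n .
$$
These maps are defined on a half-plane $Q_n$ containing $\{y\ge-1\}$, and $d_n(w)$ is a positive constant multiple of $d(b_n+r_nw)$. By the choice of $b_n$,
$$
|H_n(0)|=1,\qquad |H_n(x+iy)|\le(1+y)^{-\gamma}\quad\text{on }P_{-1}. \tag{3}
$$
After passing to a subsequence, $H_n$ converges with all derivatives on compact subsets of $P_{-1}$. The limit $H_\infty$ is harmonic and satisfies (3).

Since $|b_n+r_nw|>n$ for $w\in P_{-1}$, Lemma 1 shows that the components of $d_n$ satisfy $|\nabla d_n^j|\le o(1)|\nabla d_n^3|$ on $P_{-1}$ for $j=1,2$. Hence $\nabla\partial_xH_\infty^j=0$ for $j=1,2$. These two harmonic functions are therefore affine, and (3) forces them to vanish.

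Thus $H_\infty=\pm(0,0,h)$, where $h$ is real and harmonic, $h(0)=1$, and $|h|\le(1+y)^{-\gamma}$. In particular, $h|_{\mathbb R}$ has its maximum at $0$, so
$$
a_n:=d_n(0)\longrightarrow\partial_xH_\infty(0)=0. \tag{4}
$$
If $h\equiv1$ on $\mathbb R$, then the bounded harmonic function $h$ equals $1$ on $\mathbb H$, contrary to its decay. By analyticity,
$$
h<1\quad\text{almost everywhere on }\mathbb R. \tag{5}
$$

**Step 2: the twist.** Fix a real $\eta\in C_c^\infty(\{|w|<1\})$ with $\eta(0)=0$ and $\partial_x\eta(0)=1$. Set
$$
G_n=H_n-H_n(0)-a_n\eta,\qquad g_n=\partial_xG_n=d_n-a_n\partial_x\eta .
$$
Then $G_n(0)=g_n(0)=0$. Since $d_n$ is harmonic,
$$
D(g_n,Q_n)=D(d_n,Q_n)+|a_n|^2D(\partial_x\eta). \tag{6}
$$
For real $x$ we have
$$
|G_n(x)|\le C\min(x^2,1),\qquad |g_n(x)|\le C_n\min\bigl(|x|,|x|^{-1-2\gamma}\bigr). \tag{7}
$$
The first bound follows from (3) and interior derivative estimates, and $C$ is independent of $n$. The second follows from $g_n(0)=0$ and Lemma 1.

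The function $\operatorname{sgn}(x)\,g_n(x)$ is continuous on $\mathbb R\cup\{\infty\}$ and vanishes at $0$ and $\infty$. Let $k_n$ be its Poisson extension to $\mathbb H$. In the rescaled variable, $L_{b_n}$ is a ray from $0$ into $\mathbb H$. Define
$$
v_n=\begin{cases}
g_n&\text{on }Q_n\setminus\mathbb H,\\
k_n&\text{in }\mathbb H,\text{ to the right of the ray},\\
-k_n&\text{in }\mathbb H,\text{ to the left of the ray}.
\end{cases}
$$
This map is continuous across $\mathbb R$ and changes sign across the ray. It tends to $0$ at $0$ and at $\infty$, and it equals $d_n$ where $y\le-1$. It remains to prove $D(v_n)<D(d_n)$ for large $n$, because undoing the rescaling then gives the required twist.

**Step 3: the energy.** Multiplying $g_n$ by $\operatorname{sgn}$ changes $|g_n(s)-g_n(t)|^2$ only when $st<0$, and there it adds $4\,g_n(s)\cdot g_n(t)$. By (C),
$$
\begin{aligned}
D(k_n,\mathbb H)-D(g_n,\mathbb H)
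&\le\frac4\pi\iint_{s<0<t}\frac{g_n(s)\cdot g_n(t)}{(t-s)^2}\,ds\,dt\\
&=-\frac8\pi\iint_{s<0<t}\frac{G_n(s)\cdot g_n(t)}{(t-s)^3}\,ds\,dt\\
&=-\frac{24}\pi\iint_{s<0<t}\frac{G_n(s)\cdot G_n(t)}{(t-s)^4}\,ds\,dt .
\end{aligned}
$$
Here we integrated by parts first in $s$ and then in $t$. The boundary terms vanish because $G_n(0)=0$ and $G_n$ is bounded on $\mathbb R$. All three integrals converge absolutely by (7), since $t-s\ge\max(|s|,t)$.

The last integrand is bounded in absolute value by $C^2\min(1,s^{-2})\min(1,t^{-2})$, uniformly in $n$. Also $G_n\to\pm(0,0,h-1)$ pointwise on $\mathbb R$. Dominated convergence, together with (4) and (6), gives
$$
\limsup_{n\to\infty}\bigl(D(v_n)-D(d_n)\bigr)\le-\frac{24}\pi\iint_{s<0<t}\frac{(1-h(s))(1-h(t))}{(t-s)^4}\,ds\,dt .
$$
The right side is negative by (5). This proves Lemma 3, and with it the theorem. ∎

**Remark.** Apart from (B), codimension one is needed only to make $H_\infty$ scalar. That is what yields (4).

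## Appendix: proof of the expansion (1)

We use the standard fundamental-matrix method for Riemann–Hilbert problems. It rests on the Plemelj–Privalov theorem [M, Chapter 2]: if $\psi\in C^{0,\sigma}(\mathbb R)$ is real and supported in $[-1,1]$, then
$$
\mathcal C\psi(z)=\frac1\pi\int\frac{\psi(t)}{t-z}\,dt
$$
is holomorphic in $\mathbb H$ and extends continuously to $\mathbb R$. Moreover, $\operatorname{Im}\mathcal C\psi=\psi$ on $\mathbb R$, and $\|\mathcal C\psi\|_{C^{0,\sigma}(\mathbb H\cup\mathbb R)}\le C_\sigma\|\psi\|_{C^{0,\sigma}}$.

Rotate so that $\Gamma$ is tangent to the first axis at $u(0)$. Near $0$ on $\mathbb R$ we then have $u_x=u^1_x\,(1,\tau_2,\tau_3)$, where $(1,\tau_2(x),\tau_3(x))$ is tangent to $\Gamma$ at $u(x)$. Here $\tau_j(0)=0$, and $\tau_j\in C^{0,\alpha}$ by (A). Conformality gives $u_y\cdot(1,\tau_2,\tau_3)=0$. This also holds where $u_x=0$, because $u_y=0$ there.

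Since $F'=u_x-iu_y$, the column vector $W=(F_1',iF_2',iF_3')^{\mathsf T}$ satisfies
$$
\operatorname{Im}W=A\operatorname{Re}W\quad\text{near }0\text{ on }\mathbb R,\qquad
A=\begin{pmatrix}0&\tau_2&\tau_3\\ \tau_2&0&0\\ \tau_3&0&0\end{pmatrix}.
$$
Multiply $A$ by $\chi(x/\delta)$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. Since $A(0)=0$, the new $A$ has $\|A\|_{C^{0,\sigma}}=O(\delta^{\alpha-\sigma})$. For small $\delta$, the contraction principle in $C^{0,\sigma}(\mathbb H\cup\mathbb R)$ gives a matrix function $X$ with
$$
X=I+\mathcal C(A\operatorname{Re}X).
$$
It is holomorphic in $\mathbb H$ and uniformly close to $I$, hence invertible.

Near $0$ on $\mathbb R$ we have $X=(I+iA)\operatorname{Re}X$ and $W=(I+iA)\operatorname{Re}W$. So $X^{-1}W=(\operatorname{Re}X)^{-1}\operatorname{Re}W$ is real there. By Schwarz reflection, $X^{-1}W$ is holomorphic in a full neighborhood of $0$. It is not identically zero, so it vanishes at $0$ to a finite order $q-1$. We have $q\ge2$ because $du(0)=0$.

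Since $X(z)=X(0)+O(|z|^\sigma)$, we obtain the first formula in (1) with some $c\ne0$. The second follows by integration. From $F'\cdot F'=0$ we get $c\cdot c=0$, so a similarity of $\mathbb R^3$ makes $c=(1,-i,0)$.

Finally, $u_x(x)=qx^{q-1}\bigl((1,0,0)+o(1)\bigr)$ on $\mathbb R$. Since $u$ traverses $\Gamma$ monotonically, $q-1$ is even. Hence $q$ is odd and $q\ge3$. ∎
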